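\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}

\begin{document}

\title[The dichotomy for supercaloric functions]
{A short proof of the dichotomy for supercaloric functions of the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supercaloric function of the porous medium equation with slow diffusion either is as integrable as the Barenblatt solution or blows up on a whole time slice.
We prove this theorem of Kinnunen, Lehtel\"a, Lindqvist and Parviainen with one barrier and one energy estimate, without Harnack inequalities, obstacle problems or Moser iteration.
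The function need not be strictly positive.
\end{abstract}

\maketitle

\section{Introduction}

We consider non-negative supersolutions of the porous medium equation
\begin{equation}\label{eq:pme}
u_t-\Delta(u^m)=0,\qquad m>1,
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\R^n$ is open and connected.
General references for the equation are \cite{DK} and \cite{V}.
Two notions of supersolution are involved.

\begin{itemize}
\item A function $u\ge0$ is a \emph{weak supersolution} if $u^m\in L^2_{\loc}(0,T;W^{1,2}_{\loc}(\Omega))$ and
\begin{equation}\label{eq:weak}
\iint\bigl(-u\vp_t+\nabla(u^m)\cdot\nabla\vp\bigr)\,dx\,dt\ge0
\end{equation}
for all non-negative $\vp\in C_0^\infty(\Omega_T)$. It is a \emph{weak solution} if equality always holds.
\item A function $u:\Omega_T\to[0,\infty]$ is \emph{$m$-supercaloric} if it is lower semicontinuous, is finite on a dense set, and has the following property. If $Q=D\times(a,b)\Subset\Omega_T$ and $h\in C(\overline Q)$ is a weak solution in $Q$ with $h\le u$ on the parabolic boundary of $Q$, then $h\le u$ in $Q$.
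\end{itemize}

Throughout we write
\[
\beta=\frac1{m-1},\qquad\text{so that}\qquad m\beta=\beta+1.
\]
Two examples show what an unbounded $m$-supercaloric function can look like.
One is the Barenblatt solution, which starts from a point mass.
The other is the friendly giant $U(x)(t-t_0)^{-\beta}$, where $U>0$ solves $\Delta(U^m)+\beta U=0$ in a bounded domain with zero boundary values.
Both are extended by zero to the past.
Kinnunen, Lehtel\"a, Lindqvist and Parviainen \cite{KLLP} proved that every positive $m$-supercaloric function resembles one of them.

\begin{itemize}
\item \textbf{Class $\mathfrak B$.} If $u^{m-1}\in L^1_{\loc}(\Omega_T)$, then $u\in L^q_{\loc}(\Omega_T)$ for all $q<m+\frac2n$, and $\nabla(u^m)\in L^q_{\loc}(\Omega_T)$ for all $q<1+\frac1{1+mn}$. Moreover, $u_t-\Delta(u^m)$ is a Radon measure.
\item \textbf{Class $\mathfrak M$.} If $u^{m-1}\notin L^1_{\loc}(\Omega_T)$, then there is $t_0\in(0,T)$ such that $u$ blows up in all of $\Omega$ as $t\downarrow t_0$, at least at the rate $(t-t_0)^{-\beta}$.
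\end{itemize}

The full statements are Theorems \ref{thm:B} and \ref{thm:M} below.
They contain Theorems 3.1 and 4.1 of \cite{KLLP}, and they allow $u$ to vanish.
The results of \cite{KLLP} on infinity sets follow in Section \ref{sec:inf}.

The dichotomy was discovered for the evolutionary $p$-Laplace equation \cite{KuLP}.
Kinnunen and Lindqvist \cite{KL16} simplified that proof and sketched the porous medium case for $u\ge0$.
For solutions with zero lateral values, a related alternative is due to Dahlberg and Kenig \cite{DaKe}.
The proof in \cite{KLLP} uses the intrinsic Harnack inequality for solutions, the weak Harnack inequality for supersolutions, a Poisson modification compared with the friendly giant, and a Moser iteration with a separate logarithmic case.
It also uses two theorems from \cite{KL08}: bounded $m$-supercaloric functions are weak supersolutions, which rests on the obstacle problem, and an integrability theorem for unbounded ones.

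We use none of these.
The only fact about \eqref{eq:pme} that we quote is the classical well-posedness of the Dirichlet problem with zero lateral values, Lemma \ref{lem:dir}.
The proof divides according to whether the mass $\int_Ku(x,t)\,dx$ of compact sets is locally bounded in time.
If it is not, we place Dirichlet solutions with large mass below $u$, and an explicit barrier for their Green potentials gives the blow-up on every compact set at once.
If it is, we approximate $u$ by Dirichlet solutions restarted at finitely many times, and one application of Sobolev's inequality gives the full range of exponents.

Several ingredients are borrowed.
The monotonicity of $t^\beta h$ for a solution $h$ is due to B\'enilan and Crandall \cite{BC}, and the use of potentials goes back to Pierre \cite{P}.
The closest earlier argument is that of Bonforte and V\'azquez \cite{BV}, who combined the two.
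Inequality \eqref{eq:two} and the upper bound drawn from it are theirs, and Lemma \ref{lem:lower} is an interior version of their lower bound \cite[Section 7]{BV}.
Our barrier replaces the smoothing estimates, weighted $L^1$ estimates and boundary estimates for the Green function in their proof.
Lemma \ref{lem:cacc} is a variant of a standard estimate, cf.\ \cite[Lemma 2.4]{Le}.
The restarting procedure imitates the usual time discretization of an obstacle problem, and the gradient is estimated as in \cite{BG}.

\section{Preliminaries}\label{sec:prel}

In this section $D\Subset\Omega$ is a connected open set with smooth boundary.
Every compact subset of $\Omega$ lies in such a set.
By a \emph{datum} we mean a non-negative $f\in C(\overline D)$ that vanishes on $\partial D$.
We shall use the fact that a non-negative lower semicontinuous function on an open set is an increasing limit of non-negative continuous functions with compact support.

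For the following classical result see \cite[Chapter 5]{V} (existence, uniqueness and comparison) and \cite{AP,DB} (continuity). The statements are also collected in \cite[Section 2]{BBGS}.

\begin{lemma}[Dirichlet problem]\label{lem:dir}
For every datum $f$ there is a unique weak solution $h=Sf\ge0$ in $D\times(0,\infty)$ such that $h\in C(\overline D\times[0,\infty))$, $h(\cdot,0)=f$, $h=0$ on $\partial D\times[0,\infty)$, and $h^m\in L^2(0,b;W^{1,2}_0(D))$ for all $b>0$.
It satisfies $Sf\le\max f$, and $f\le g$ implies $Sf\le Sg$.
\end{lemma}

Since $h$ is continuous, the weak formulation gives
\begin{equation}\label{eq:int}
\int_D\bigl(h(x,t)-h(x,s)\bigr)\phi(x)\,dx=\int_s^t\!\!\int_Dh^m\Delta\phi\,dx\,dr
\end{equation}
for $0\le s<t$ and $\phi\in C_0^\infty(D)$.
If $u$ is $m$-supercaloric in $\Omega_T$ and $0<s<T$, then by definition
\begin{equation}\label{eq:below}
f\le u(\cdot,s)\quad\Longrightarrow\quad Sf(\cdot,t-s)\le u(\cdot,t)\quad\text{for }s\le t<T.
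\end{equation}

Let $G$ be the Green operator of $D$.
For $f\in C(\overline D)$, the potential $Gf$ is the unique function in $C(\overline D)$ that vanishes on $\partial D$ and satisfies $-\Delta Gf=f$ in the sense of distributions.
The Green function is positive, and it is bounded away from zero on $K\times K$ for every compact $K\subset D$.
Thus, for $f\ge0$,
\begin{equation}\label{eq:green}
0\le Gf\le A\max f\qquad\text{and}\qquad\min_KGf\ge c\int_Kf\,dx,
\end{equation}
where $A=\max G1$ and $c=c(D,K)>0$.

We call a non-negative $\psi\in C_0^\infty(\Omega)$ a \emph{profile} if
\[
|\Delta\psi|^m\le\tfrac\beta2\,\psi.
\]
For every compact $K\subset\Omega$ there is a profile that is positive on $K$.
Indeed, take $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $K$, and an integer $N$ with $m(N-2)\ge N$.
Then $|\Delta(\eta^N)|^m\le C\eta^{m(N-2)}\le C\eta^N$.
Since $m>1$, a small multiple of $\eta^N$ is a profile.

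The next lemma takes the place of the Harnack inequalities.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\psi$ be a profile supported in $D$, let $\tau>0$, and let $f$ be a datum with $Gf\ge\tau^{-\beta}\psi$.
Then $h=Sf$ satisfies
\[
\bigl(t^\beta h(x,t)\bigr)^m\ge\beta2^{-\beta}\psi(x)-C\Bigl(\frac\tau t\Bigr)^\beta
\qquad\text{for }x\in D,\ t>\tau,
\]
where $C$ depends only on $m$ and $D$.
\end{lemma}

\begin{proof}
Put $H=t^\beta h$ and $w(\cdot,t)=G(h(\cdot,t))$.
For $\lambda\ge1$, the function $\lambda^\beta h(x,\lambda t)$ is the solution with datum $\lambda^\beta f\ge f$, so it lies above $h$.
This says that $H$ is non-decreasing in $t$.

The function $\int_s^th^m\,dr$ is continuous in $\overline D$ and vanishes on $\partial D$.
By \eqref{eq:int} its Laplacian is $h(\cdot,t)-h(\cdot,s)$. Hence
\[
w(x,s)-w(x,t)=\int_s^th(x,r)^m\,dr.
\]
In particular, $w$ is continuous in $\overline D\times[0,\infty)$ and $w_t=-h^m$ at every point.
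Writing $h^m=H^mr^{-\beta-1}$ in the integral and using the monotonicity of $H$, we obtain, for $0<s<t$,
\begin{equation}\label{eq:two}
(s^{-\beta}-t^{-\beta})H(x,s)^m\le\beta\bigl(w(x,s)-w(x,t)\bigr)\le s^{-\beta}H(x,t)^m.
\end{equation}

We first bound $w$ from above.
Discard $w(x,t)\ge0$ in the left inequality and let $t\to\infty$.
With \eqref{eq:green} this gives
\[
H(x,s)^m\le\beta s^\beta w(x,s)\le\beta A\max H(\cdot,s).
\]
Therefore $H\le(\beta A)^\beta$, and
\begin{equation}\label{eq:upper}
\beta s^\beta w(x,s)\le C=(\beta A)^{m\beta}\qquad\text{for all }s>0.
\end{equation}

Next we claim that
\begin{equation}\label{eq:barrier}
w(x,t)\ge z(x,t):=\psi(x)(t+\tau)^{-\beta}.
\end{equation}
Otherwise $w-z$ has a negative minimum over some set $\overline D\times[0,b]$, say at $(x_1,t_1)$.
The assumption on $f$ gives $t_1>0$.
Since $w\ge0$, we have $\psi(x_1)>0$, and so $x_1\in D$.
At $(x_1,t_1)$ we have $w_t\le z_t$, that is, $-z_t\le h^m$.
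We also have $h\le-\Delta z$ there.
Indeed, if the continuous function $\Delta(w-z)=-h-\Delta z$ were negative at this point, then $(w-z)(\cdot,t_1)$ would be superharmonic and non-constant near $x_1$, and could not have a minimum at $x_1$.
Thus $-z_t\le|\Delta z|^m$ at $(x_1,t_1)$.
The powers of $t_1+\tau$ cancel and leave
\[
\beta\psi(x_1)\le|\Delta\psi(x_1)|^m\le\tfrac\beta2\psi(x_1),
\]
a contradiction. This proves \eqref{eq:barrier}.

Finally, the right inequality in \eqref{eq:two} with $s=\tau$, together with \eqref{eq:barrier} and \eqref{eq:upper}, gives
\[
H(x,t)^m\ge\beta\tau^\beta w(x,\tau)-\beta\tau^\beta w(x,t)\ge\beta2^{-\beta}\psi(x)-C(\tau/t)^\beta.\qedhere
\]
\end{proof}

We also need one energy estimate.

\begin{lemma}[Caccioppoli]\label{lem:cacc}
Let $u$ be a bounded weak supersolution in $Q=D\times(a,b)$ and put $v=1+u^m$.
If $0<\eps<1$ and $0\le\zeta\in C_0^\infty(Q)$, then
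\[
\iint_Q\zeta^2v^{-1-\eps}|\nabla v|^2\,dx\,dt
\le\frac4{\eps^2}\iint_Qv^{1-\eps}|\nabla\zeta|^2\,dx\,dt+\frac4\eps\iint_Qu\zeta|\zeta_t|\,dx\,dt.
\]
\end{lemma}

\begin{proof}
For small $\rho>0$, test \eqref{eq:weak} with $\frac1\rho\int_t^{t+\rho}\vp(x,s)\,ds$.
This gives
\[
\iint\Bigl(\frac{u(x,t)-u(x,t-\rho)}\rho\,\vp+\nabla v_\rho\cdot\nabla\vp\Bigr)dx\,dt\ge0,
\]
where $v_\rho=\frac1\rho\int_{t-\rho}^tv(x,s)\,ds$.
No time derivative of $\vp$ appears, so by mollification we may take $\vp=\zeta^2v^{-\eps}$.
The function $\Gamma(s)=\int_0^s(1+r^m)^{-\eps}\,dr$ is concave, $0\le\Gamma(s)\le s$, and $\Gamma'(u)=v^{-\eps}$.
By concavity,
\[
\bigl(u(x,t)-u(x,t-\rho)\bigr)v(x,t)^{-\eps}\le\Gamma(u(x,t))-\Gamma(u(x,t-\rho)).
\]
Insert this, move the difference quotient onto $\zeta^2$, and let $\rho\to0$.
Since $\nabla v_\rho\to\nabla v$ in $L^2_{\loc}(Q)$, we get
\[
\eps\iint\zeta^2v^{-1-\eps}|\nabla v|^2\,dx\,dt
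\le2\iint\bigl(\zeta v^{-\eps}|\nabla v||\nabla\zeta|+u\zeta|\zeta_t|\bigr)\,dx\,dt.
\]
To finish, use
$2\zeta v^{-\eps}|\nabla v||\nabla\zeta|\le\frac\eps2\zeta^2v^{-1-\eps}|\nabla v|^2+\frac2\eps v^{1-\eps}|\nabla\zeta|^2$.
\end{proof}

Sobolev's inequality will be used in the form
\begin{equation}\label{eq:sob}
\|g\|_{L^{n/(n-1)}(D)}\le\|\nabla g\|_{L^1(D)},\qquad g\in W^{1,1}_0(D),
\end{equation}
where the exponent on the left is $\infty$ if $n=1$.

\section{Characterizations of class $\mathfrak B$}\label{sec:B}

Class $\mathfrak B$ consists of the $m$-supercaloric functions with $u^{m-1}\in L^1_{\loc}(\Omega_T)$.

\begin{theorem}\label{thm:B}
For an $m$-supercaloric function $u:\Omega_T\to[0,\infty]$, the following are equivalent:
\begin{itemize}
\item[(i)] $u\in L^q_{\loc}(\Omega_T)$ for some $q>m-1$;
\item[(ii)] $u\in L^{m-1}_{\loc}(\Omega_T)$;
\item[(iii)] the weak gradient $\nabla(u^m)$ exists and lies in $L^q_{\loc}(\Omega_T)$ for all $q<1+\frac1{1+mn}$;
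\item[(iv)] $\displaystyle\esssup_{\delta<t<T-\delta}\int_Du(x,t)\,dx<\infty$ for all $D\Subset\Omega$ and $\delta\in(0,\frac T2)$;
\item[(v)] $u\in L^q_{\loc}(\Omega_T)$ for all $q<m+\frac2n$.
\end{itemize}
If they hold, then $u_t-\Delta(u^m)$ is a non-negative Radon measure on $\Omega_T$.
\end{theorem}

Lemma \ref{lem:cacc} will be applied to the following approximations.
A reader willing to quote from \cite{KL08} that the truncations $\min\{u,j\}$ are weak supersolutions may use those instead.

\begin{lemma}\label{lem:approx}
Let $u$ be $m$-supercaloric in $\Omega_T$, and let $Q=D\times(a,b)\Subset\Omega_T$, where $D$ is a ball.
If $u\in L^1(Q)$, then there are bounded weak supersolutions $u_j$ in $Q$ such that $0\le u_j\le u$ and $u_j\to u$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
Let $g$ be continuous with compact support in $Q$, with $0\le g\le u$, and put $k=\max g$.
Divide $[a,b]$ by points $a=t_0<\dots<t_l=b$ into intervals of length $\rho$.
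Starting from $f_0=g(\cdot,a)=0$, define successively
\begin{align*}
\tilde u(\cdot,t)&=Sf_i(\cdot,t-t_i)\qquad\text{for }t_i\le t<t_{i+1},\\
f_{i+1}&=\max\{Sf_i(\cdot,\rho),\,g(\cdot,t_{i+1})\}.
\end{align*}
By Lemma \ref{lem:dir}, \eqref{eq:below} and induction, each $f_i$ is a datum with $f_i\le\min\{k,u(\cdot,t_i)\}$, and $\tilde u\le\min\{k,u\}$.
Also $\tilde u^m\in L^2(a,b;W^{1,2}_0(D))$.
Since $\tilde u$ is a solution between the times $t_i$, the integral in \eqref{eq:weak} for $\tilde u$ equals
\[
\sum_{i=1}^{l-1}\int_D\bigl(f_i(x)-Sf_{i-1}(x,\rho)\bigr)\vp(x,t_i)\,dx\ge0.
\]
Thus $\tilde u$ is a weak supersolution in $Q$.

Fix $\phi\in C_0^\infty(D)$ with $0\le\phi\le1$ and $\phi g=g$.
For $t_i\le t<t_{i+1}$, identity \eqref{eq:int} and $f_i\ge g(\cdot,t_i)$ give
\[
\int_D\tilde u(x,t)\,dx\ge\int_D\tilde u(x,t)\phi(x)\,dx\ge\int_Dg(x,t_i)\,dx-\rho k^m\|\Delta\phi\|_{L^1(D)}.
\]
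Integrating in $t$, we find that $\liminf_{\rho\to0}\iint_Q\tilde u\ge\iint_Qg$.
By lower semicontinuity, $g$ can be chosen with $\iint_Qg$ as close to $\iint_Qu$ as we wish.
Since $\tilde u\le u$, the norm $\|u-\tilde u\|_{L^1(Q)}$ can therefore be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Clearly (v) $\Longrightarrow$ (i) $\Longrightarrow$ (ii).
Also (iii) $\Longrightarrow$ (i), because a function with a weak gradient is locally integrable by definition.

The implication (ii) $\Longrightarrow$ (iv) comes from Lemma \ref{lem:blow} below, whose proof uses only Section \ref{sec:prel}.
If (iv) fails, then there are a compact $K\subset\Omega$ and times $t_j\to t_0\in(0,T)$ with $\int_Ku(x,t_j)\,dx\to\infty$.
That lemma gives $u^{m-1}\ge c/(t-t_0)$ in $B\times(t_0,T)$ for any ball $B\Subset\Omega$, with $c=c(B)>0$.
So (ii) fails.

It remains to derive (iii), (v) and the last assertion from (iv).
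Let $Q'\Subset Q=D\times(a,b)\Subset\Omega_T$ be cylinders, with $D$ a ball.
By (iv),
\[
M=\esssup_{a<t<b}\int_D(1+u)\,dx<\infty.
\]
Take $u_j$ from Lemma \ref{lem:approx} and write $v=1+u_j^m$.
Then $\int_Dv^{1/m}\,dx\le M$ for almost every $t$. Set
\[
\sigma=\frac1{mn},\qquad0<\eps<\sigma,\qquad r=1-\eps+2\sigma,\qquad\theta=\frac{1-\eps}r\in(0,1).
\]
Choose $\eta\in C_0^\infty(Q)$ with $0\le\eta\le1$ and $\eta=1$ in $Q'$.
Let $\zeta=\eta^N$, where the integer $N$ satisfies $N-1\ge N\theta$.
Then $|\nabla\zeta|\le C\zeta^\theta$.
Here and below, $C$ does not depend on $j$.
Consider the integrals over $Q$
\[
I=\iint\zeta^2v^r,\qquad
J=\iint v^{1-\eps}|\nabla\zeta|^2,\qquad
E=\iint\zeta^2v^{-1-\eps}|\nabla v|^2,
\]
which are finite because $u_j$ is a bounded weak supersolution.

For almost every $t$, H\"older's inequality and \eqref{eq:sob} give
\[
\int_D\zeta^2v^r\,dx\le\|v^\sigma\|_{L^n(D)}\|\zeta^2v^{r-\sigma}\|_{L^{n/(n-1)}(D)}
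\le M^{\frac1n}\int_D|\nabla(\zeta^2v^{r-\sigma})|\,dx.
\]
Since $r-\sigma=\frac r2+\frac{1-\eps}2\in(0,2)$, we have
\[
|\nabla(\zeta^2v^{r-\sigma})|\le2\zeta v^{\frac r2}\Bigl(v^{\frac{1-\eps}2}|\nabla\zeta|+\zeta v^{-\frac{1+\eps}2}|\nabla v|\Bigr).
\]
Integration in $t$ and the Cauchy--Schwarz inequality give $I\le CI^{1/2}(J+E)^{1/2}$, and so $I\le C(J+E)$.
Lemma \ref{lem:cacc} gives $E\le C(J+1)$.
By the choice of $\zeta$ and H\"older's inequality,
$J\le C\iint(\zeta^2v^r)^\theta\le CI^\theta$.
Altogether $I+E\le C(I^\theta+1)$, and since $\theta<1$,
\[
I+E\le C.
\]
For the gradient, let $p=r/(1+\sigma)\in(1,2)$. Young's inequality gives
\[
|\nabla v|^p=\bigl(v^{-1-\eps}|\nabla v|^2\bigr)^{\frac p2}(v^r)^{1-\frac p2}\le v^{-1-\eps}|\nabla v|^2+v^r.
\]
Thus $u_j^m$ is bounded in $L^r(Q')$ and $\nabla(u_j^m)$ is bounded in $L^p(Q')$.

Pass to a subsequence with $u_j\to u$ almost everywhere.
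Fatou's lemma gives $u^m\in L^r(Q')$, and then $u_j^m\to u^m$ in $L^1(Q')$ by dominated convergence.
Since $p>1$, the gradient $\nabla(u^m)$ exists in $L^p(Q')$ and is the weak limit of $\nabla(u_j^m)$.
As $\eps\to0$,
\[
mr\to m+\frac2n\qquad\text{and}\qquad p\to\frac{1+2\sigma}{1+\sigma}=1+\frac1{1+mn}.
\]
This proves (v) and (iii).
Finally, \eqref{eq:weak} passes from $u_j$ to $u$ in $Q'$.
Hence $u_t-\Delta(u^m)$ is a non-negative distribution in $\Omega_T$, that is, a Radon measure.
\end{proof}

\section{Characterizations of class $\mathfrak M$}\label{sec:M}

Class $\mathfrak M$ consists of the remaining $m$-supercaloric functions.

\begin{theorem}\label{thm:M}
For an $m$-supercaloric function $u:\Omega_T\to[0,\infty]$, the following are equivalent:
\begin{itemize}
\item[(i)] $u\notin L^q_{\loc}(\Omega_T)$ for every $q>m-1$;
\item[(ii)] $u\notin L^{m-1}_{\loc}(\Omega_T)$;
\item[(iii)] for some $\delta\in(0,\frac T2)$ and all $D\Subset\Omega$ with $|D|>0$,
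\[
\esssup_{\delta<t<T-\delta}\int_Du(x,t)\,dx=\infty;
\]
\item[(iv)] for some $(x_0,t_0)\in\Omega_T$,
\[
\liminf_{\substack{(x,t)\to(x_0,t_0)\\t>t_0}}u(x,t)(t-t_0)^{\frac1{m-1}}>0;
\]
\item[(v)] for some $t_0\in(0,T)$ and all $x_0\in\Omega$,
\[
\lim_{\substack{(x,t)\to(x_0,t_0)\\t>t_0}}u(x,t)=\infty;
\]
\item[(vi)] for some $t_0\in(0,T)$ and every compact $L\subset\Omega$, there is $c>0$ with
\begin{equation}\label{eq:rate}
u(x,t)\ge c\,(t-t_0)^{-\frac1{m-1}}\qquad\text{in }L\times(t_0,T).
\end{equation}
\end{itemize}
\end{theorem}

The main step is the following consequence of Lemma \ref{lem:lower}.
The times $t_j$ in it may approach $t_0$ from either side.

\begin{lemma}\label{lem:blow}
Let $u$ be $m$-supercaloric in $\Omega_T$.
Suppose that $K\subset\Omega$ is compact, $t_j\to t_0\in(0,T)$ and $\int_Ku(x,t_j)\,dx\to\infty$.
Then every profile $\psi$ satisfies
\begin{equation}\label{eq:profile}
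\bigl((t-t_0)^\beta u(x,t)\bigr)^m\ge\beta2^{-\beta}\psi(x)\qquad\text{in }\Omega\times(t_0,T).
\end{equation}
In particular, \eqref{eq:rate} holds for every compact $L\subset\Omega$.
\end{lemma}

\begin{proof}
Enlarge $K$ so that it contains $\supp\psi$, and choose a smooth connected open set $D$ with $K\subset D\Subset\Omega$.
By lower semicontinuity there are data $f_j\le u(\cdot,t_j)$ with $\int_Kf_j\,dx\to\infty$.
By \eqref{eq:green}, $\min_KGf_j\to\infty$.
Hence, for large $j$, we have $Gf_j\ge\tau_j^{-\beta}\psi$ in $D$ with numbers $\tau_j\to0$.

Fix $x\in D$ and $t\in(t_0,T)$.
For large $j$ we have $t-t_j>\tau_j$, and then \eqref{eq:below} and Lemma \ref{lem:lower} give
\[
\bigl((t-t_j)^\beta u(x,t)\bigr)^m\ge\beta2^{-\beta}\psi(x)-C\Bigl(\frac{\tau_j}{t-t_j}\Bigr)^\beta.
\]
Letting $j\to\infty$ proves \eqref{eq:profile} in $D$, and outside $D$ its right-hand side is zero.
A profile that is positive on $L$ gives \eqref{eq:rate}.
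\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}]
By Theorem \ref{thm:B}, each of (i) and (ii) is equivalent to the failure of condition (iv) of that theorem.
Its failure provides the set $K$ and the times $t_j$ in Lemma \ref{lem:blow}, and so implies (vi).
Clearly (vi) implies (iii), (iv) and (v).

Conversely, (iii) contradicts Theorem \ref{thm:B}(iv) directly.
Each of (iv) and (v) implies that $u$ tends to infinity at every point of some ball $B\Subset\Omega$ as $t\downarrow t_0$.
By Fatou's lemma $\int_Bu(x,t)\,dx\to\infty$, so Theorem \ref{thm:B}(iv) fails again.
\end{proof}

\section{Infinity sets}\label{sec:inf}

Let $u$ be $m$-supercaloric in $\Omega_T$ and let $0<t_0<T$.
Following \cite{KLLP}, define
\begin{align*}
\Xi^\perp(t_0)&=\{x_0\in\Omega:u(x,t)\to\infty\text{ as }(x,t)\to(x_0,t_0),\ t>t_0\},\\
\Xi^\downarrow(t_0)&=\{x_0\in\Omega:u(x_0,t)\to\infty\text{ as }t\downarrow t_0\}.
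\end{align*}
Both theorems of \cite[Section 5]{KLLP} follow from Lemma \ref{lem:blow}, again without assuming $u>0$.

\begin{theorem}
Either $\Xi^\perp(t_0)$ and $\Xi^\downarrow(t_0)$ both have measure zero, or both equal $\Omega$.
The second case occurs for some $t_0$ if and only if $u\in\mathfrak M$.
\end{theorem}

\begin{proof}
We have $\Xi^\perp(t_0)\subset\Xi^\downarrow(t_0)$.
If the larger set is not null, then its intersection with some compact $K\subset\Omega$ is not null.
For $t_j\downarrow t_0$, Fatou's lemma gives $\int_Ku(x,t_j)\,dx\to\infty$, and Lemma \ref{lem:blow} gives $\Xi^\perp(t_0)=\Omega$.
The last assertion is Theorem \ref{thm:M}(v).
\end{proof}

\begin{theorem}
Every $m$-supercaloric function in $\R^n\times(0,T)$ belongs to $\mathfrak B$.
\end{theorem}

\begin{proof}
Otherwise the hypothesis of Lemma \ref{lem:blow} holds at some $t_0$.
Let $\psi$ be a profile with $\psi(0)>0$.
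Then $R^{2m\beta}\psi(x/R)$ is a profile for every $R>0$.
Inserting it in \eqref{eq:profile} and letting $R\to\infty$ gives $u\equiv\infty$ for $t>t_0$.
This is impossible, since $u$ is finite on a dense set.
\end{proof}

\end{document}
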